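\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\B{\mathcal B}
\def\X{\mathcal X}
\def\D{\mathscr D}
\def\S{\mathscr S}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\one{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}
\def\Rem{\operatorname{Rem}}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\sfa{\mathsf a_f}
\def\sfs{\mathsf s_f}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\textbf{Time delay for dispersive systems:\\ the optimal decay of the potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
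We study time delay, defined by sojourn times, for pairs $\{h(P),h(P)+V\}$, where $h$ is of hypoelliptic type and $V$ is a measurable potential with $|V(x)|\le C\<x\>^{-\rho}$. The symmetrised time delay is shown to exist, with no assumption on the wave or scattering operators, if $\rho>3/2$. If $h$ is isotropic, then $\rho>5/4$ suffices, and the usual time delay for balls is given by the Eisenbud--Wigner formula. Both exponents are optimal in dimension $d\ge2$. In particular, for the Schr\"odinger operator, where $\rho>2$ was required so far, time delay can fail to exist for short-range potentials. The states only need to lie in the domain of $|Q|^{1/2}$. We also characterise the existence of the usual time delay, and we allow sharp cutoffs under a nonresonance condition on $h$ which cannot be dropped.
\end{abstract}

\section{Introduction and main results}

Time delay defined by sojourn times is known to agree with the Eisenbud--Wigner time delay for a wide range of quantum systems \cite{AC87,ACS87,GT07,NW,RTb,Tie09}. The general theorems are conditional: they assume that the scattered state is well localized and that the wave operators are approached at an integrable rate. In this paper we remove these assumptions for potential scattering and determine how fast the potential has to decay.

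Let $Q$ and $P$ be the position and momentum operators in $\H:=L^2(\R^d)$. Let $H_0:=h(P)$, and let $v:=h'(P)$ be the velocity. Consider a selfadjoint operator $H$ with complete wave operators $W_\pm$, and put $S:=W_+^*W_-$. Given an even localization function $f$, we write $f_r:=f(\cdot/r)$ and $\varphi_t:=\e^{-itH_0}\varphi$. The free and full sojourn times are
$$
T^0_r(\varphi):=\int_\R\d t\,\<\varphi_t,f_r\varphi_t\>,\qquad
T_r(\varphi):=\int_\R\d t\,\<\e^{-itH}W_-\varphi,f_r\,\e^{-itH}W_-\varphi\>,
$$
and the usual and symmetrised time delays are
$$
\tau^{\rm in}_r(\varphi):=T_r(\varphi)-T^0_r(\varphi),\qquad
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T^0_r(\varphi)+T^0_r(S\varphi)\big].
$$

Our starting point is the work of Tiedra de Aldecoa \cite[Thms.~4.3 and 4.10]{Tie09}. He proved that $\tau_r(\varphi)\to\frac12\<\varphi,S^*[A_f,S]\varphi\>$, for an explicit operator $A_f$, provided that $f$ is a Schwartz function, that $\varphi$ and $S\varphi$ lie in the domain of $Q^2$, and that
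\begin{equation}\label{L1}
\|(W_--1)\varphi_t\|\in L^1(\R_-,\d t),\qquad\|(W_+-1)(S\varphi)_t\|\in L^1(\R_+,\d t).
\end{equation}
Under a commutation condition on $S$, the usual time delay has the same limit. Richard and Tiedra de Aldecoa \cite{RTa,RTb} extended these results to abstract systems, with the same kind of hypotheses.

Unconditional results concern mostly the Schr\"odinger operator. If one only knows that $V=O(|x|^{-\rho})$, the best ranges we are aware of are $\rho>2$ for balls, due to Amrein, Cibils and Sinha \cite{ACS87}, and $\rho>4$ for other regions \cite{GT07,Tie08}. Slower decay has been treated for particular classes of regular potentials \cite{MSA92,Nak87,Wan88}; see \cite[Rem.~3.6]{Tie08}.

Our main result, Theorem \ref{main}, is the expansion
\begin{equation}\label{expansion}
T_r(\varphi)=\tfrac r2\big[\sfs(\varphi)+\sfs(S\varphi)\big]+\tfrac12\big[\sfa(S\varphi)-\sfa(\varphi)\big]+o(1).
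\end{equation}
Here $\sfs$ is the expectation of the classical sojourn time and $\sfa$ is the quadratic form of $A_f$. The expansion holds for every $\varphi$ in the domain of $|Q|^{1/2}$ whose energy support is compact and avoids critical values and eigenvalues, as soon as $|V(x)|\le C\<x\>^{-\rho}$ with
$$
\rho>3/2\quad\hbox{for general }h,\qquad\rho>5/4\quad\hbox{for isotropic }h.
$$
The isotropic case includes $P^2$ and $\sqrt{1+P^2}$. It follows that $\tau_r(\varphi)$ converges, and that $\tau^{\rm in}_r(\varphi)$ converges if and only if $\sfs(S\varphi)=\sfs(\varphi)$. For an abstract $H$ satisfying \eqref{L1}, we obtain the same conclusions with $|Q|^{1/2}$ in place of $Q^2$.

In Theorem \ref{sharp} we show that both exponents are optimal if $d\ge2$. For every isotropic $h$, both time delays diverge for some potential with $\rho=5/4$. For some anisotropic $h$, they diverge with $\rho=3/2$. The mechanism is as follows. A rough potential at distance $R$ can deflect the incoming particle with probability of order $R^{2-2\rho}$. The deflected particle misses the origin by about $R^{1/2}$ in the isotropic case, and by up to $R$ in general. It thus loses its whole sojourn time in regions of that size. We make no claim of optimality for $d=1$.

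The function $f$ may be the characteristic function of a strictly star-shaped $C^2$ domain, provided that energy and velocity determine the momentum. For such $f$ and $h$ this proves the extension conjectured in \cite[Rem.~3.4]{Tie09}. Without a condition on $h$ the extension is false (Remark \ref{counter}).

The proofs rest on two observations. First, the observable $t\int_0^1\d\mu\,f(\mu Q/r)$ commutes with $V$, and its Heisenberg derivative differs from $f_r$ by terms controlled by $Q-tv$. This makes rates such as \eqref{L1} unnecessary (Sections \ref{averaged} and \ref{integral}). Second, a change of the energy variable turns an isotropic equation into the wave equation. There we use Klainerman's commuting Lorentz boosts \cite{Kla85} and Alinhac's ghost weight \cite{Ali01}, and this lowers the exponent from $3/2$ to $5/4$ (Section \ref{propagation}). We take $h$ smooth. The appendix treats $h\in C^2$ when $f$ is smooth and \eqref{L1} holds, so that the two theorems of \cite{Tie09} quoted above are fully covered.

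\section{Averaged localization functions}\label{averaged}

We write $\<x\>:=(1+|x|^2)^{1/2}$, $\S$ for the Schwartz space, and $\H_\sigma$ for the space with norm $\|\<Q\>^\sigma\cdot\|$. A prime on a function on $\R^d$ denotes its gradient. Scalar products are antilinear on the left. We always take $r\ge1$, and the constants implied by $\lesssim$ do not depend on $r$.

\begin{Assumption}\label{f}
The function $f\ge0$ is even, equals $1$ near $0$, and has the form $f=f_1+f_2\one_\Sigma$. Here $f_1,f_2\in\S(\R^d)$ are real, and $\Sigma=\{\ell<1\}$ with $\ell\in C^2(\R^d\setminus\{0\})$ positive and homogeneous of degree $1$.
\end{Assumption}

This assumption is in force throughout. Following \cite{Tie09}, we put for $x\ne0$
$$
R_f(x):=\int_0^\infty\frac{\d\mu}\mu\big[f(\mu x)-\one_{[0,1]}(\mu)\big],\qquad F_f(x):=\int_\R\d\mu\,f(\mu x).
$$
Splitting the integrals at $|\mu|=1/\ell(\pm x)$ shows that both functions are $C^2$. We also need a third average and two weights:
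\begin{gather*}
g(x):=\int_0^1\d\mu\,f(\mu x),\qquad g_r:=g(\cdot/r),\\
\varpi_r:=\<\ell-r\>^{-1},\qquad\omega_r:=r^{-2}\<x/r\>^{-3}+r^{-1}\varpi_r^3.
\end{gather*}
Note that $\varpi_r\lesssim\<x/r\>^{-1}$.

\begin{Lemma}\label{g}
The function $g$ is Lipschitz, $f=g+x\cdot g'$ a.e., and $g-\frac12F_f$ decays rapidly. Moreover $R_f'(x)=\int_0^\infty\d\mu\,g'(\mu x)$, and a.e.
$$
|g_r'(x)|\lesssim r^{-1}\<x/r\>^{-2},\qquad|g_r'(x)-g_r'(y)|\lesssim\omega_r(x)\<x-y\>^4.
$$
\end{Lemma}

\begin{proof}
One has
$$
g(x)=\int_0^1\d\mu\,f_1(\mu x)+\int_0^{\min\{1,1/\ell(x)\}}\d\mu\,f_2(\mu x).
$$
So $g$ is continuous, and is $C^2$ up to the boundary on each side of $\partial\Sigma$. For large $x$ it differs by a Schwartz function from $\frac12F_f$, which is homogeneous of degree $-1$. Hence $g'=\gamma_1+\one_\Sigma\gamma_2$ with $\gamma_j\in C^1$, $|\gamma_j|\lesssim\<x\>^{-2}$ and $|\gamma_j'|\lesssim\<x\>^{-3}$. If $r\partial\Sigma$ separates $x$ and $y$, then $|\ell(x)-r|\lesssim|x-y|$. This gives the bounds. The two identities follow by differentiating $\mu g(\mu x)=\int_0^\mu\d\nu\,f(\nu x)$ and $R_g(x)=\int_0^1\d\nu\,R_f(\nu x)=R_f(x)+1$.
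\end{proof}

\section{Propagation estimates for $\boldsymbol{H_0=h(P)}$}\label{propagation}

Except in the appendix, $h$ satisfies the following condition.

\begin{Assumption}\label{h}
The function $h\in C^\infty(\R^d;\R)$ satisfies $|h(\xi)|\to\infty$ as $|\xi|\to\infty$, and $|\partial^\alpha h|\le C_\alpha(1+|h|)$ for all $\alpha$. All its derivatives of some order $\ge2$ are bounded.
\end{Assumption}

We call $h$ \emph{isotropic} if $h(\xi)=h_0(|\xi|)$ with $h_0'\ge0$. We call it \emph{nonresonant} if $\xi\mapsto(h(\xi),h'(\xi))$ is injective on $\{h'\ne0\}$, up to a null set. Isotropic functions and strictly convex functions are nonresonant.

Let $\kappa(h)$ be the closed set of critical values of $h$. Let $\D^0_\sigma$ be the set of $\varphi\in\H_\sigma$ whose $H_0$-spectral support is a compact subset of $\R\setminus\kappa(h)$. On $\D^0_{1/2}$ we define
$$
\sfs(\varphi):=\<\varphi,F_f(v)\varphi\>,\qquad\sfa(\varphi):=2\re\<Q\varphi,R_f'(v)\varphi\>.
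$$
The last bracket pairs $\H_{-1/2}$ with $\H_{1/2}$. It makes sense because compactly supported $C^1$ functions of $P$ preserve $\H_{1/2}$.

Let $X_0:=\{|x|<1\}$ and $X_j:=\{2^{j-1}\le|x|<2^j\}$. We use three classical facts.
\begin{enumerate}
\item[(F1)] Uniformly for $\varepsilon>0$ and $\lambda$ in a compact subset of $\R\setminus\kappa(h)$,
$$
\|\one_{X_j}(\lambda\pm i\varepsilon-H_0)^{-1}\one_{X_k}\|\lesssim2^{(j+k)/2}.
$$
The limits $\varepsilon\searrow0$ exist in norm from $\H_s$ to $\H_{-s}$ for $s>1/2$ (see \cite{AH76} and \cite[Prop.~7.6.6]{ABG}).
\item[(F2)] If $\widehat\varphi\in C_{\rm c}^\infty$, then $\varphi_t(x)$ decays rapidly in $(t,x)$ where $x/t$ stays away from $h'(\supp\widehat\varphi)$. This is non-stationary phase.
\item[(F3)] If $\gamma$ is bounded, and continuous at $\mu h'(\xi)$ for a.e. $\xi$, then
$$
\e^{i\mu rH_0}\gamma(Q/r)\e^{-i\mu rH_0}\to\gamma(\mu v)\quad\hbox{strongly as }r\to\infty.
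$$
This follows from the explicit case $\gamma(x)=\e^{ik\cdot x}$.
\end{enumerate}

A \emph{weight} on $\R^n$ is a positive function with $\omega(y)\le C\<y-z\>^N\omega(z)$. Let $C_{\rm b}^\infty$ be the set of smooth functions which are bounded with all their derivatives. For $m\in C_{\rm b}^\infty$, the iterated commutators of $m(-i\nabla)$ with the coordinates are bounded. So its block between unit cubes $q,q'$ has norm $O(\<q-q'\>^{-\infty})$, and Schur's test gives
\begin{equation}\label{mult}
\|\omega\,m(-i\nabla)u\|\lesssim\|\omega u\|.
\end{equation}
Here and in the next lemma the constants depend on the weights only through $C$ and $N$.

For a bounded real Lipschitz function $\gamma$ we define the form
$$
\Rem(\gamma):=i[H_0,\gamma]-\gamma'\cdot v
$$
on the domain of $H_0$. We write $u^\sharp:=(H_0+i)u$.

\begin{Lemma}\label{comm}
Suppose that $|\gamma'(x)-\gamma'(y)|\le\<x-y\>^4\sum_j\omega_j(x)\widetilde\omega_j(x)$ a.e., for finitely many weights $\omega_j,\widetilde\omega_j$. Then
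$$
|\<u,\Rem(\gamma)\widetilde u\>|\lesssim\sum_j\|\omega_ju^\sharp\|\,\|\widetilde\omega_j\widetilde u^\sharp\|.
$$
\end{Lemma}

\begin{proof}
The functions $(h\pm i)^{-1}$, $h(h\pm i)^{-1}$ and $h'(h\pm i)^{-1}$ belong to $C_{\rm b}^\infty$. So $(H_0-i)^{-1}\Rem(\gamma)(H_0+i)^{-1}$ is a sum of terms $m_1(P)\gamma m_2(P)$ and $m_1(P)(\partial_k\gamma)m_2(P)$ with $m_1,m_2\in C_{\rm b}^\infty$. The sum vanishes if $\gamma$ is affine. To estimate the block between $q$ and $q'$, we may thus subtract from $\gamma$ its first order Taylor polynomial at a point of $q$. The block is then $O\big(\<q-q'\>^{-\infty}\sum_j\omega_j\widetilde\omega_j(q)\big)$, and Schur's test applies.
\end{proof}

We now turn to functions of $(t,x)$. We write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R^{1+d})$, and put
$$
\|F\|_\B:=\sum_j2^{j/2}\|\one_{X_j}F\|_2,\qquad\|u\|_{\B^*}:=\sup_j2^{-j/2}\|\one_{X_j}u\|_2.
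$$
For $s>1/2$ one has $\|F\|_\B\lesssim r^{1/2}\|\<x/r\>^sF\|_2$, and $\|u\|_{\B^*}$ is equivalent to $\sup_rr^{-1/2}\|\<x/r\>^{-s}u\|_2$. Let
$$
E:=i\partial_t,\qquad Z:=Q-tv,\qquad(\mathcal RF)(t):=-i\int_{-\infty}^t\d t'\,\e^{-i(t-t')H_0}F(t').
$$
Then $\mathcal R=(E-H_0+i0)^{-1}$, the operator $Z$ commutes with $\mathcal R$, and $Z\varphi_t=(Q\varphi)_t$.

Fix a real $\eta\in C_{\rm c}^\infty(\R\setminus\kappa(h))$. To a \emph{datum} $D=(\varphi,G)\in\H\times\B$ we associate
$$
F:=\eta(E)G,\qquad\psi=\Psi(D):=\eta(H_0)\varphi_t+\mathcal RF,\qquad\varphi_\pm:=\lim_{t\to\pm\infty}\e^{itH_0}\psi(t).
$$
For Schwartz data the limits are attained rapidly in $\S$, and $\widehat\varphi_\pm\in C_{\rm c}^\infty$. By (F1), Kato smoothness, Plancherel's theorem in $t$, and the identity $\frac\d{\d t}\|\psi\|^2=2\im\<\psi,F\>$, we have
\begin{equation}\label{N0}
N_0:=\|\psi\|_{\B^*}+\sup_t\|\psi(t)\|+\|F\|_\B\lesssim\|\varphi\|+\|G\|_\B.
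\end{equation}
This defines $\psi$ and $\varphi_\pm$ for all data by continuity. We also set
$$
N_1:=N_0+\|Z\psi\|_{\B^*}+\|tF\|_2.
$$
In the rest of this section the proofs are written for Schwartz data. The resulting bounds in terms of the data extend by density.

\begin{Lemma}\label{ell}
For $\varepsilon_0>0$ small enough, the weight $w_0:=1+(\varepsilon_0|t|-|x|)_+$ satisfies
$$
\|\psi^\sharp\|_{\B^*}\lesssim N_0,\qquad\|w_0\psi^\sharp\|_{\B^*}+\|\varphi_\pm\|_{\H_1}\lesssim N_1.
$$
\end{Lemma}

By \eqref{mult}, weighted bounds on $\psi^\sharp$ also hold for $\psi$ and $v\psi$. We fix $\varepsilon_0$ smaller than the minimum of $|h'|$ on $h^{-1}(\supp\eta)$.

\begin{proof}
Take $\widetilde\eta\in C_{\rm c}^\infty(\R\setminus\kappa(h))$ equal to $1$ near $\supp\eta$. The first bound follows from
\begin{equation}\label{sharpid}
\psi^\sharp=(E+i)\widetilde\eta(E)\psi-F.
\end{equation}
The symbols $(a,b):=\widetilde\eta(\lambda)(h',\lambda-h)/(|h'|^2+(\lambda-h)^2)$ belong to $C_{\rm b}^\infty$, and $\psi=a(E,P)\cdot v\psi+b(E,P)F$. Let $w_n:=\min\{w_0,n\}$. Since $tv\psi=x\psi-Z\psi$, we have pointwise
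$$
w_n|v\psi|\le|v\psi|+\varepsilon_0w_n|\psi|+|Z\psi|.
$$
So \eqref{mult} with $\omega=w_n\<x/r\>^{-1}$ gives $\|\omega\psi\|_2\le C\varepsilon_0\|\omega\psi\|_2+Cr^{1/2}N_1$, with $C$ independent of $n$ and $\varepsilon_0\le1$. We absorb the first term, let $n\to\infty$, and use \eqref{sharpid} again.

Finally, (F2) gives $\|\one_{|x|<C|t|}Z\psi(t)\|\to\|Q\varphi_\pm\|$ as $t\to\pm\infty$, for $C$ large. Averaging over $t$ yields $\|Q\varphi_\pm\|\lesssim\|Z\psi\|_{\B^*}$.
\end{proof}

The next lemma is the source of the exponent $5/4$. Put
$$
\Box:=E^2-P^2,\qquad L:=QE-tP=i(x\partial_t+t\nabla),\qquad w_*:=1+\big||t|-|x|\big|.
$$

\begin{Lemma}\label{wave}
Let $K\subset(0,\infty)\times\R^d$ be compact, and let
$$
u=\e^{-it|P|}\phi+(\Box+i0)^{-1}J,\qquad\phi\in\S(\R^d),\quad J\in\S(\R^{1+d}).
$$
Assume that both terms have $(E,P)$-spectrum in $K$. Then
$$
\|Lu\|_{\B^*}+\|w_*u\|_{\B^*}\lesssim\|\phi\|_{\H_1}+\|\<x\>w_*J\|_2.
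$$
\end{Lemma}

\begin{proof}
(i) By (F1) for $P^2$, one has $\|u\|_{\B^*}\lesssim\|\phi\|+\|J\|_\B$. The boosts $L$ commute with $(\Box+i0)^{-1}$, and $L\e^{-it|P|}\phi=\e^{-it|P|}Q|P|\phi$. So for $Lu$ we only have to estimate $(\Box+i0)^{-1}LJ$.

We argue by duality. Take a real $\zeta\in C_{\rm c}^\infty((0,\infty)\times\R^d)$ equal to $1$ near $K$. For $J^*\in\S$, let $U:=(\Box-i0)^{-1}\zeta(E,P)J^*$. It suffices to prove that
\begin{equation}\label{dual}
\|\<x\>^{-1}w_*^{-1}LU\|_2\lesssim\|J^*\|_\B.
\end{equation}
The function $U$ is Schwartz in $x$, vanishes as $t\to+\infty$, and satisfies $\|\nabla_{t,x}U\|_{\B^*}+\|\Box U\|_\B\lesssim\|J^*\|_\B$. The density $e:=|\nabla_{t,x}U|^2$ obeys
$$
\partial_te-2\operatorname{div}\re(\partial_t\overline U\,\nabla U)=-2\re(\partial_t\overline U\,\Box U).
$$
Integrating this gives $\sup_t\int\d x\,e\lesssim\|J^*\|_\B^2$. Integrating it against $\arctan(t\mp|x|)$ then gives
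$$
\iint\d t\,\d x\,\<t\mp|x|\>^{-2}\big|\nabla U\pm\tfrac x{|x|}\partial_tU\big|^2\lesssim\|J^*\|_\B^2.
$$
For $\pm t\ge0$ one has $|LU|\le|x|\,|\nabla U\pm\frac x{|x|}\partial_tU|+w_*|\nabla U|$. This proves \eqref{dual}.

(ii) A direct computation gives
$$
(|x|^2-t^2)u=x\cdot L(E^{-1}u)+t\sum_jL_j(P_jE^{-2}u)-t^2E^{-2}J.
$$
By \eqref{mult}, point (i) applies to $E^{-1}u$ and $P_jE^{-2}u$. Dividing by $|x|+|t|$ and using $|t|\lesssim\<x\>w_*$, we obtain the bound on $w_*u$.
\end{proof}

From now on we treat two settings in parallel.

\medskip\noindent\textbf{General setting.} We put $\Lambda:=1$, $w:=w_0$ and $\theta:=1$.

\medskip\noindent\textbf{Isotropic setting.} Here $h$ is isotropic and $\supp\eta\subset(h(0),\infty)$. Choose an increasing diffeomorphism $\varkappa$ of $\R$, affine near $\pm\infty$ and equal to $h_0$ near $h_0^{-1}(\supp\eta)\subset(0,\infty)$. In the spectral representation of $E$, define
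$$
(\Lambda u)(k):=\varkappa'(k)^{1/2}u(\varkappa(k)).
$$
The operator $\Lambda$ acts in $t$ only, is unitary, and preserves $\S$. It satisfies $\Lambda E\Lambda^{-1}=\varkappa(E)$ and $\Lambda t\Lambda^{-1}=t\varkappa'(E)^{-1}+m_0(E)$ with $m_0\in C_{\rm c}^\infty$. We put $w:=w_*$ and $\theta:=1/2$.

\medskip
In both settings we fix $s>1/2$ and let $\X_\sigma$, $0\le\sigma\le1$, be the space of data with norm
$$
|D|_\sigma^2:=\|\varphi\|_{\H_\sigma}^2+\big\|\<x\>^s(\<x\>^\theta w)^\sigma\Lambda G\big\|_2^2.
$$

\begin{Proposition}\label{prop}
One has $N_0\lesssim|D|_0$ and $N_1+\|w\Lambda\psi\|_{\B^*}\lesssim|D|_1$. Consequently
\begin{equation}\label{interp}
\|\<x\>^{-s}w^\sigma\Lambda\psi\|_2+\|\varphi_\pm\|_{\H_\sigma}\lesssim|D|_\sigma,\qquad0\le\sigma\le1.
\end{equation}
\end{Proposition}

\begin{proof}
The bound on $N_0$ is \eqref{N0}. Formula \eqref{interp} follows from the first two bounds by Lemma \ref{ell} and interpolation of weighted $L^2$ spaces.

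In the general setting, $Z\psi=(Q\varphi_-)_t+\mathcal R(xF)-v\mathcal R(tF)$ and $|x|+|t|\lesssim\<x\>w_0$. So the second bound follows from \eqref{N0} and Lemma \ref{ell}, used with $\widetilde\eta$ in place of $\eta$ for the three terms of $Z\psi$.

In the isotropic setting, $s+\theta>1$ gives $\|(\<x\>+|t|)G\|_2\lesssim\|\<x\>w\Lambda G\|_2\le|D|_1$, which controls $\|tF\|_2$. Take $\chi\in C_{\rm c}^\infty(\R^d)$ equal to $1$ near $h^{-1}(\supp\eta)$. Then $(1-\chi(P))\psi=m(E,P)G$ with $m,h'm\in C_{\rm b}^\infty$, and this part obeys the required bounds by \eqref{mult}.

The function $u:=\Lambda\chi(P)\psi$ is of the form considered in Lemma \ref{wave}, with $\phi=h_0'(|P|)^{-1/2}\varphi_-$ and $J=n(E,P)\Lambda G$, where
$$
n(k,\xi):=\chi(\xi)\eta(\varkappa(k))\frac{k^2-|\xi|^2}{h_0(k)-h(\xi)}\in C_{\rm c}^\infty.
$$
Indeed the quotient is smooth and positive, so it preserves the $+i0$ prescription. The lemma bounds $wu$ and $L(E^{-1}u)$ in $\B^*$ by $|D|_1$. Finally,
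$$
\Lambda Z\chi(P)\psi=L(E^{-1}u)+t\big[P/E-v/h_0'(E)\big]u-m_0(E)vu.
$$
The symbol in brackets vanishes for $|\xi|=k$. So the middle term equals $t\,m_1(E,P)J$ with $m_1\in C_{\rm c}^\infty$, and its $L^2$ norm is $\lesssim|D|_1$.
\end{proof}

Sharp cutoffs require a bound on the time spent near $r\partial\Sigma$. Put
$$
[D]_r:=|D|_0+\min\big\{r^{1/2}|D|_0,\,r^{-1/2}|D|_1\big\}.
$$

\begin{Lemma}\label{layer}
For each $C_1>0$ one has $\|\one_{|t|\le C_1r}\varpi_r\psi^\sharp\|_2\lesssim[D]_r$.
\end{Lemma}

\begin{proof}
The bound by $r^{1/2}N_0$ follows from Lemma \ref{ell}. We prove the bound by $N_0+r^{-1/2}N_1$. For a large constant $M$, let
$$
\ell_M:=(\ell^2+M^2)^{1/2},\qquad y:=(\ell_M-r)/M,\qquad\varpi:=\<y\>^{-1},\qquad p:=M\arctan y.
$$
Below, $C$ does not depend on $M$. The weights $\varpi$ and $\varpi_r$ are comparable for fixed $M$. Since $|\ell_M'|\le C$ and $|\ell_M''|\le C/M$, we have
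$$
|p'|\le C\varpi^2,\qquad|p''|\le CM^{-1}\varpi^2,\qquad x\cdot p'=r\varpi^2+O(M).
$$
Let $\vartheta(t):=\vartheta_0(t/r)$, where $\vartheta_0\in C_{\rm c}^\infty(\R;\R)$ equals $1$ on $[-C_1,C_1]$. Put $Y:=\|\vartheta\varpi\psi\|_2$ and $Y^\sharp:=\|\vartheta\varpi\psi^\sharp\|_2$. We integrate the derivative of $r^{-1}t\vartheta^2\<\psi,p\psi\>$ over $\R$, and use Lemma \ref{comm} and the identity
$$
t\,i[H_0,p]=x\cdot p'-p'\cdot Z+t\Rem(p).
$$
This gives
$$
Y^2\le C_MN_0^2+Cr^{-1}Y\|\varpi Z\psi\|_2+CM^{-1}(Y^\sharp)^2.
$$
Here $\|\varpi Z\psi\|_2\le C_Mr^{1/2}N_1$. The commutator of $\vartheta$ with $(E+i)\widetilde\eta(E)$ is $O(1/r)$, so \eqref{sharpid} gives $Y^\sharp\le CY+C_MN_0$. The claim follows for $M$ large.
\end{proof}

\section{Integral formula}\label{integral}

The following formula allows a source term. The source will disappear from it when it is a real multiple of $\psi$.

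\begin{Theorem}\label{formula}
Suppose that $f\in\S$ or that $h$ is nonresonant. For $D\in\X_{1/2}$, put
$$
q_r^\pm(D):=\int_{\R_\pm}\d t\,\big\{\<\psi,f_r\psi\>+2t\im\<\psi,g_rF\>\big\}-\tfrac r2\sfs(\varphi_\pm).
$$
Then $\lim_{r\to\infty}q_r^\pm(D)=\pm\frac12\sfa(\varphi_\pm)$.
\end{Theorem}

\begin{proof}
We treat $q_r:=q_r^+$. The other case is identical, since $R_f'$ is odd.

(i) Write $D=\sum_{j\ge0}D_j$, where $D_j$ is obtained by restricting $\varphi$ to the set $\{2^j\le\<x\><2^{j+1}\}$ and $\Lambda G$ to the set $\{2^j\le\<x\>^\theta w<2^{j+1}\}$. With $c_j:=|D_j|_{1/2}$ we have
\begin{equation}\label{dyadic}
\sum_jc_j^2=|D|_{1/2}^2,\qquad|D_j|_0\lesssim2^{-j/2}c_j,\qquad|D_j|_1\lesssim2^{j/2}c_j.
\end{equation}
Let $\psi_j,F_j$ correspond to $D_j$. Since $|t|\<x\>^{-1}\lesssim w_0$, Lemma \ref{ell} and Proposition \ref{prop} give
$$
\iint\frac{|t|}{\<x\>}|\psi_j||F_k|\lesssim\min\big\{\|w_0\psi_j\|_{\B^*}\|F_k\|_\B,\ \|\psi_j\|_{\B^*}\|tF_k\|_2\big\}\lesssim2^{-|j-k|/2}c_jc_k.
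$$
So, for fixed $r$, the integral converges absolutely and $q_r$ is a bounded Hermitian form on $\X_{1/2}$.

(ii) We show that the bound is uniform in $r$. For Schwartz data, (F2), (F3) and Lemma \ref{g} give $t\<\psi,g_r\psi\>\to\frac r2\sfs(\varphi_+)$ as $t\to\infty$. Furthermore
$$
\frac\d{\d t}\,t\<\psi,g_r\psi\>=\<\psi,(g_r+t\,i[H_0,g_r])\psi\>+2t\im\<\psi,g_rF\>.
$$
Using $f_r-g_r=x\cdot g_r'$ and polarising, we get
\begin{equation}\label{identity}
q_r(D,\widetilde D)=\int_0^\infty\d t\,\big\<\psi,\big(g_r'\cdot Z-t\Rem(g_r)\big)\widetilde\psi\big\>.
\end{equation}
One has $\varepsilon_0|t|\le w_0+|x|$ and $|x|\lesssim r+\varpi_r^{-1}$. So, for $C_1$ large, $|t|>C_1r$ implies $|t|\lesssim w_0\varpi_r^{-1}$. It follows that
\begin{equation}\label{split}
(r+|t|)\,\omega_r\lesssim r^{-1}\<x/r\>^{-2}w_0+\one_{|t|\le C_1r}\varpi_r^2.
\end{equation}
We apply Lemma \ref{comm} to $tg_r$ at each time, and then Lemmas \ref{ell} and \ref{layer} and Proposition \ref{prop}. This gives
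$$
|q_r(D,\widetilde D)|\lesssim|D|_0|\widetilde D|_1+[D]_r[\widetilde D]_r.
$$
The bound extends to $\X_1$ by density, and $D,\widetilde D$ may be exchanged because $q_r$ is Hermitian. By \eqref{dyadic},
$$
\sum_j[D_j]_r\lesssim\sum_jc_j\big(2^{-j/2}+\min\{r2^{-j},r^{-1}2^j\}^{1/2}\big)\lesssim\sup_jc_j.
$$
Hence $|q_r(D)|\lesssim\sum_{j,k}2^{-|j-k|/2}c_jc_k+\sup_jc_j^2\lesssim|D|_{1/2}^2$.

(iii) By (ii) and \eqref{interp}, it suffices to compute the limit for Schwartz data. Since $|g_r'|+\omega_r\lesssim1/r$, replacing $\psi$ by $(\varphi_+)_t$ in \eqref{identity} causes an error $O(1/r)$. We write $\phi:=\varphi_+$. The first term of \eqref{identity} becomes
$$
\int_0^\infty\d\mu\,\big\<\e^{i\mu rH_0}g'(Q/r)\e^{-i\mu rH_0}\phi,Q\phi\big\>.
$$
The integrand is $O(\<\mu\>^{-2})$ by (F2). The sets $\{\xi\mid\mu\ell(h'(\xi))=1\}$ are disjoint, so (F3) applies for all but countably many $\mu$. By Lemma \ref{g}, the real part of the integral tends to $\frac12\sfa(\phi)$. It remains to prove that
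\begin{equation}\label{remainder}
\lim_{r\to\infty}\int_0^\infty\d t\,t\re\<\phi_t,\Rem(g_r)\phi_t\>=0.
\end{equation}

(iv) Let $\Omega$ be a bounded open neighbourhood of $\supp\widehat\phi$ with $h(\overline\Omega)\cap\kappa(h)=\varnothing$. We use the above estimates with a cutoff $\eta$ equal to $1$ on $h(\overline\Omega)$. For $|\alpha|=2$, and $u,z$ with Fourier transforms in $C_{\rm c}^\infty(\Omega)$, put
$$
\beta_r(u,z):=\int_0^\infty\d t\,t\<u_t,(\partial^\alpha g_r)z_t\>,\qquad I_r(u,z):=\iint(r+|t|)\,\omega_r|u_t||z_t|.
$$
Since the momenta are bounded, the distribution $\partial^\alpha g_r$ can be replaced by its convolution with a fixed Schwartz function. This convolution is $O(\omega_r)$ by Lemma \ref{g}, so $|\beta_r|\lesssim I_r$. From \eqref{split} and Lemma \ref{layer} we get
\begin{equation}\label{Ir}
\sup_rI_r(u,z)\lesssim\|u\|_{\H_1}\|z\|_{\H_1},\qquad\limsup_{r\to\infty}I_r(u,z)\lesssim\|u\|\,\|z\|.
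\end{equation}
For the second bound we used that $u_t$ decays rapidly on the support of $w_0-1$. Thus every sequence $r\to\infty$ has a subsequence along which $\beta_r(u,z)\to\<\widehat u,B_\alpha\widehat z\>$, with $B_\alpha$ bounded on $L^2(\Omega)$.

An integration by parts in $t$ removes the factor $t$ from $\beta_r(H_0u,z)-\beta_r(u,H_0z)$. The identity $tv_ju_t=Q_ju_t-(Q_ju)_t$ does the same for $\beta_r(v_ju,z)-\beta_r(u,v_jz)$. So both differences are $O(1/r)$ by \eqref{Ir}, and $B_\alpha$ commutes with $h$ and $h'$. If $h$ is nonresonant, these functions generate the maximal abelian algebra $L^\infty(\Omega)$, and $B_\alpha$ is a multiplication operator. If $f\in\S$, the third derivatives of $g_r$ are $O(\omega_r/r)$. Then $\beta_r(P_ju,z)-\beta_r(u,P_jz)\to0$, and the conclusion is the same.

In momentum space, the symmetric part of $\Rem(g_r)$ has a kernel proportional to
$$
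\big[h(\xi)-h(\zeta)-\tfrac12(\xi-\zeta)\cdot(h'(\xi)+h'(\zeta))\big]\,\widehat{g_r}(\xi-\zeta).
$$
The bracket vanishes to third order on the diagonal. So it can be written as $\sum_{|\alpha|=2}(\xi-\zeta)^\alpha b_\alpha(\xi,\zeta)$, with $b_\alpha$ smooth and $b_\alpha(\xi,\xi)=0$. Expand $b_\alpha$ on $\Omega\times\Omega$ in a rapidly convergent Fourier series. The integral in \eqref{remainder} becomes a series of values of $\beta_r$ on translates of $\phi$, which converges uniformly in $r$ by \eqref{Ir}. Along the subsequence, its limit is a multiple of $\sum_\alpha\int\d\xi\,B_\alpha(\xi)b_\alpha(\xi,\xi)|\widehat\phi(\xi)|^2=0$.
\end{proof}

Taking $G=0$ gives the following extension of \cite[Thm.~3.3]{Tie09}.

\begin{Corollary}\label{free}
Suppose that $f\in\S$ or that $h$ is nonresonant. For $\varphi\in\D^0_{1/2}$,
$$
T_r^\pm(\varphi):=\int_{\R_\pm}\d t\,\<\varphi_t,f_r\varphi_t\>=\tfrac r2\sfs(\varphi)\pm\tfrac12\sfa(\varphi)+o(1).
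$$
\end{Corollary}

\begin{Remark}\label{counter}\rm
The weight $1/2$ cannot be lowered, and nonresonance cannot be dropped. Let $d=1$ and $f=\one_{(-1,1)}$.

(a) If $h(\xi)=\xi$, then $T_r^+(\varphi)-T_r^-(\varphi)=-2\int\d x\,\operatorname{sgn}(x)\min\{|x|,r\}|\varphi(x)|^2$. Let $\varphi$ be the convolution of $x^{-1}\one_{x>1}$ with a function $u$ such that $\widehat u\in C_{\rm c}^\infty$ and $\widehat u(0)\ne0$. Then $\varphi\in\D^0_\sigma$ for all $\sigma<1/2$, but the difference tends to $-\infty$.

(b) Let $h(\xi)=\xi$ near $0$ and $h(\xi)=\xi-3$ near $3$, with $0\notin\kappa(h)$. Let $\varphi=(1+i\e^{3ix})u$, where $\|u\|=1$ and $\widehat u\in C_{\rm c}^\infty$ is supported near $0$. Then $|\varphi_t(x)|^2=(2-2\sin3x)|u(x-t)|^2$. Therefore
$$
T_r^+(\varphi)-T_r^-(\varphi)=\tfrac43\cos3r+{\rm Const.}+o(1),
$$
which has no limit.
\end{Remark}

\section{Time delay}

\begin{Assumption}\label{V}
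$H=H_0+V$, where $V$ is a real measurable function with $|V(x)|\le C\<x\>^{-\rho}$ for some $\rho>1$.
\end{Assumption}

We recall the following consequences of Assumptions \ref{h} and \ref{V} from \cite[Sec.~7.6]{ABG}. The wave operators exist and are complete. The set $\kappa(h)\cup\sigma_{\rm pp}(H)$ is closed. For $s>1/2$, the resolvent $(z-H)^{-1}$ is bounded from $\H_s$ to $\H_{-s}$, uniformly for nonreal $z$ with real part in a compact set disjoint from $\kappa(h)\cup\sigma_{\rm pp}(H)$.

Let $\D_\sigma$ be the set of $\varphi\in\D^0_\sigma$ whose energy support avoids $\sigma_{\rm pp}(H)$. Given $\varphi\in\D_0$, we fix a compact neighbourhood $I$ of its energy support, disjoint from $\kappa(h)\cup\sigma_{\rm pp}(H)$, and we take $\eta=1$ on $I$.

\begin{Lemma}\label{duhamel}
Under Assumption \ref{V}, let $\varphi\in\D_0$ and $\psi(t):=\e^{-itH}W_-\varphi$. Then $\<x\>^{-s}\psi\in L^2(\R^{1+d})$ for all $s>1/2$, and $\psi=\Psi(\varphi,V\psi)$. For this datum, $F=V\psi$, $\varphi_-=\varphi$ and $\varphi_+=S\varphi$.
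\end{Lemma}

\begin{proof}
The first claim is local $H$-smoothness. It gives $V\psi\in\B$. By intertwining, $\eta(E)\psi=\psi$. The functions $F_n:=\one_{|t|<n}V\psi$ tend to $V\psi$ in $\B$. By Duhamel's formula, $(\mathcal RF_n)(t)$ is uniformly bounded in $\H$ and tends to $\psi(t)-\varphi_t$. It remains to apply $\eta(E)$ and \eqref{N0}.
\end{proof}

\begin{Proposition}\label{source}
Suppose in addition that $\rho>1+\theta/2$ and $\varphi\in\D_{1/2}$. Then $(\varphi,V\psi)\in\X_{1/2}$ for $s$ close enough to $1/2$.
\end{Proposition}

\begin{proof}
(i) Choose $s>1/2$ with $2s+\theta/2<\rho$, and put $s_1:=s+\theta/2$. For $\sigma=0,\frac12$, let $\mathcal Z_\sigma$ be the space with norm $\|\<x\>^{s_1}w^\sigma\Lambda\cdot\|_2$. We know that $F=V\psi\in\mathcal Z_0$, and we must show that $F\in\mathcal Z_{1/2}$. By Lemma \ref{duhamel},
$$
F=V\varphi_t+K(E)F,\qquad K(\lambda):=\eta(\lambda)V(\lambda-H_0+i0)^{-1}.
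$$
Moreover $V\varphi_t\in\mathcal Z_{1/2}$ by \eqref{interp}.

Let $B$ be a large ball centred at $0$. Put $K_1:=\one_BK\one_B$ and $K_2:=K-K_1$. If we use \eqref{interp} with a slightly smaller $s$, a positive power of $\<x\>$ is left over on each side of $K$. So the norms of $K_2(E)$ on $\mathcal Z_0$ and on $\mathcal Z_{1/2}$ tend to $0$ as $B$ grows. By (F1), so does the norm of $K_2(\lambda)$ on $\H_{s_1}$, uniformly in $\lambda$.

For $\re z\in I$ and $\im z>0$, the operator $1-V(z-H_0)^{-1}$ has the uniformly bounded inverse $1+V(z-H)^{-1}$ on $\H_{s_1}$. So $1-K(\lambda)$, and then $1-K_1(\lambda)$, is invertible for $\lambda\in I$, with a bound independent of the large ball $B$. Take $\zeta\in C_{\rm c}^\infty$ supported inside $I$ and equal to $1$ near the energy support of $\varphi$. With $A(\lambda):=\zeta(\lambda)(1-K_1(\lambda))^{-1}$, we have
\begin{equation}\label{fixed}
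F=A(E)V\varphi_t+A(E)K_2(E)F.
\end{equation}

(ii) By non-stationary phase, $\|\one_B\e^{-itH_0}\widetilde\eta(H_0)\one_B\|=O(|t|^{-\infty})$, so $A(\lambda)$ is smooth. Thus $\Lambda A(E)\Lambda^{-1}$ is a convolution in $t$ with a rapidly decaying operator-valued kernel. This kernel commutes with $\one_B$ and is scalar outside $B$.

We equip $\mathcal Z_{1/2}$ with the equivalent norm $\|\<x\>^{s_1}(1+\mu w)^{1/2}\Lambda\cdot\|_2$, where $\mu>0$. The operator $K_2(E)$ remains small, uniformly in $\mu$. Let $w_B(t,x)$ equal $w(t,0)$ for $x\in B$ and $w(t,x)$ otherwise, and put $\omega:=(1+\mu w_B)^{1/2}$. Since $w-w_B$ is bounded, $\omega^2/(1+\mu w)\to1$ uniformly as $\mu\to0$. Each $\omega(t,\cdot)$ commutes with the values of the kernel, and $|\omega(t,x)-\omega(t',x)|\le\mu|t-t'|$. Hence the commutator of $\omega$ with $\Lambda A(E)\Lambda^{-1}$ has norm at most $C_B\mu$.

Therefore, if $\mu$ is small depending on $B$, the new norm of $A(E)$ is bounded independently of $B$. For $B$ large, $A(E)K_2(E)$ is then a strict contraction on both $\mathcal Z_0$ and $\mathcal Z_{1/2}$. So the unique solution of \eqref{fixed} in $\mathcal Z_0$ belongs to $\mathcal Z_{1/2}$.
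\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $f$ and $h$ satisfy Assumptions \ref{f} and \ref{h}, and suppose that $f\in\S$ or that $h$ is nonresonant. Assume one of the following:
\begin{enumerate}
\item[(a)] Assumption \ref{V} holds with $\rho>3/2$, and $\varphi\in\D_{1/2}$.
\item[(b)] $h$ is isotropic, Assumption \ref{V} holds with $\rho>5/4$, and $\varphi\in\D_{1/2}$.
\item[(c)] $H$ is any selfadjoint operator with complete wave operators, $\varphi$ and $S\varphi$ belong to $\D^0_{1/2}$, and \eqref{L1} holds.
\end{enumerate}
Then $S\varphi\in\D^0_{1/2}$, the expansion \eqref{expansion} holds, and
\begin{gather*}
\lim_{r\to\infty}\tau_r(\varphi)=\tfrac12\big[\sfa(S\varphi)-\sfa(\varphi)\big],\\
\tau^{\rm in}_r(\varphi)=\tau_r(\varphi)+\tfrac r2\big[\sfs(S\varphi)-\sfs(\varphi)\big]+o(1).
\end{gather*}
In particular, $\tau^{\rm in}_r(\varphi)$ has a finite limit if and only if $\sfs(S\varphi)=\sfs(\varphi)$, and the two limits then agree.
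\end{Theorem}

\begin{proof}
In cases (a) and (b) we use the general and the isotropic setting respectively. Proposition \ref{source} and \eqref{interp} give $S\varphi\in\H_{1/2}$. Since $g_rV$ is real, $\im\<\psi,g_rF\>=0$. So \eqref{expansion} is the sum of the two limits in Theorem \ref{formula}.

In case (c) we argue as in \cite[Lemma 4.2]{Tie09}. The difference $T_r(\varphi)-T_r^-(\varphi)-T_r^+(S\varphi)$ is an integral over $t$ whose integrand tends to $0$ pointwise. The integrand is dominated by a multiple of the functions in \eqref{L1}. So Corollary \ref{free} gives \eqref{expansion}.

In all cases Corollary \ref{free} gives $T_r^0(\phi)=r\sfs(\phi)+o(1)$ for $\phi=\varphi,S\varphi$. The remaining claims follow.
\end{proof}

\begin{Corollary}
Let $h$ be isotropic and let $f$ be radial, for instance the characteristic function of the unit ball. Let Assumption \ref{V} hold with $\rho>5/4$, and let $\varphi\in\D_{1/2}$. Denote by $u(\lambda)\in L^2(\mathbb S^{d-1})$ the spectral representative of $\varphi$ in polar coordinates. Then $u$ and $S(\cdot)u$ have Sobolev regularity $1/2$ in $\lambda$, and
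$$
\lim_{r\to\infty}\tau^{\rm in}_r(\varphi)=\lim_{r\to\infty}\tau_r(\varphi)=\<Su,-i\partial_\lambda(Su)\>-\<u,-i\partial_\lambda u\>.
$$
\end{Corollary}

\begin{proof}
On $\D_0$ the operator $F_f(v)$ is a function of $H_0$, so $\sfs(S\varphi)=\sfs(\varphi)$. Also $R_f'(x)=-x/|x|^2$, which gives $\frac12\sfa(\varphi)=\<u,-i\partial_\lambda u\>$ on $\D_1^0$ as in \cite[Lemma 3.6]{Tie09}. By interpolation and density this extends to $\D^0_{1/2}$.
\end{proof}

The right-hand side is the Eisenbud--Wigner time delay in the form sense. It equals $\int\d\lambda\,\<u,-iS(\lambda)^*S'(\lambda)u\>$ whenever the scattering matrix is strongly continuously differentiable.

\section{Optimality of the decay exponents}

Let $d\ge2$ and $e_1:=(1,0,\dots,0)$. We consider two cases.

\medskip\noindent\textbf{Case 1.} The function $h$ is isotropic, and $\rho:=5/4$.

\medskip\noindent\textbf{Case 2.} One has $h(\xi)=\xi_1+\xi_2^2$ for $|\xi|<1$, and $\rho:=3/2$.

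\medskip
In both cases there is a point $\xi_0\in(0,\infty)e_1$ with $h(\xi_0)\notin\kappa(h)$ and $h'(\xi_0)\in(0,\infty)e_1$. In Case 2 we take $|\xi_0|<1$, which Sard's theorem allows. Let $\mathcal V_\varepsilon$ be the set of continuous real $V$ with $|V|\le\varepsilon\<x\>^{-\rho}$. It is a complete metric space for the norm $\|V\|_*:=\sum_j2^j\sup_{X_j}|V|$.

\begin{Theorem}\label{sharp}
Let $f$ satisfy Assumption \ref{f}. In Cases 1 and 2 there exist $\varepsilon>0$ and $\varphi$ with $\widehat\varphi\in C_{\rm c}^\infty$ such that the following holds. For every $V\in\mathcal V_\varepsilon$, the state $\varphi$ belongs to all the sets $\D_\sigma$. For $V$ in a dense $G_\delta$ subset of $\mathcal V_\varepsilon$, neither $\tau_r(\varphi)$ nor $\tau_r^{\rm in}(\varphi)$ has a finite limit as $r\to\infty$.
\end{Theorem}

Take $\eta=1$ on a compact interval $I$ around $h(\xi_0)$. Let $\|\varphi\|=1$, with $\widehat\varphi$ smooth and supported within a small distance $\gamma$ of $\xi_0$. One has $\|Vu\|_\B\le\|V\|_*\|u\|_{\B^*}$. So, if $\varepsilon$ is small, (F1) shows that the Born series for the resolvent converges uniformly over $I$, and $H$ has no eigenvalue there. By Lemma \ref{duhamel} and \eqref{N0},
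$$
\e^{-itH}W_-\varphi=\sum_{n\ge0}\psi_n(t),\qquad\psi_0(t):=\varphi_t,\qquad\psi_n:=\Psi(0,V\psi_{n-1}).
$$
With $\phi_n(t):=\e^{itH_0}\psi_n(t)$, we also have $S\varphi=\sum_n\phi_n(\infty)$.

Let $\tau_r[V]$ denote either of the two time delays of $\varphi$. It is a series $\sum_{n\ge1}\tau_r^{(n)}(V,\dots,V)$ of symmetric multilinear forms, with norms at most $rC^n$ for $\|\cdot\|_*$. Hence the second difference $\Delta_r:=\tau_r[V+U]+\tau_r[V-U]-2\tau_r[V]$ satisfies
\begin{equation}\label{second}
\big|\Delta_r-2\tau_r^{(2)}(U,U)\big|\le Cr\|U\|_*^2\big(\|V\|_*+\|U\|_*\big).
\end{equation}

We choose $U$ as follows. Fix $b\in C_{\rm c}^\infty(\{|x+e_1|<1/2\})$ with $0\le b\le1$ and $b(-e_1)=1$. For $\delta$ small and $R$ large, put
$$
\begin{array}{llll}
\hbox{Case 1:}&m:=\delta R^{1/2},&\Theta:=m\arctan(x_2/x_1),&\mathcal M:=Q_1P_2-Q_2P_1,\\[2pt]
\hbox{Case 2:}&m:=\delta R,&\Theta:=(m^2-2mx_2)/(4x_1),&\mathcal M:=Q_2-2Q_1P_2,
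\end{array}
$$
and
$$
U_R:=R^{-\rho}\,b(x/R)\cos\Theta,\qquad r:=\delta m,\qquad a:=R^{1-\rho}.
$$
In both cases $\|U_R\|_*\lesssim a$ and $ra^2=\delta^2$. The operator $\mathcal M$ commutes with $H_0$ for momenta near $\xi_0$. On the support of $b(\cdot/R)$ we have
\begin{equation}\label{kick}
\mathcal M\e^{\pm i\Theta}=\e^{\pm i\Theta}(\mathcal M\pm m),\qquad|\Theta'|\lesssim\delta.
\end{equation}

\begin{Lemma}\label{born}
One can choose $\varphi$, $\delta$ and $c>0$ such that $\tau_r^{(2)}(U_R,U_R)\le-c$ for all large $R$, for both time delays.
\end{Lemma}

\begin{proof}
Let $\psi_n,\phi_n$ correspond to $V=U_R$. Constants without the index $\varphi$ are independent of $\varphi,\gamma,\delta,R$. We write $o(1)$ for a quantity $X$ such that $\lim_{\delta\to0}\limsup_{R\to\infty}|X|=0$ for fixed $\varphi$. By (F2), $\phi_1(\infty)=\phi_1(0)+O_\varphi(R^{-\infty})$.

(i) \emph{The deflected wave misses the localization region.} Write $U_R\psi_0=G^++G^-$, with
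$$
G^\pm:=B^\pm\psi_0,\qquad B^\pm:=\tfrac12R^{-\rho}b(x/R)\e^{\pm i\Theta}.
$$
The commutator $[\mathcal M,b(x/R)]$ is a uniformly bounded function. So \eqref{kick} gives
\begin{equation}\label{G}
\|G^\pm\|_\B\lesssim a,\qquad\|(\mathcal M\mp m)G^\pm\|_\B\le C_\varphi a.
\end{equation}
Fix $\chi\in C_{\rm c}^\infty$ equal to $1$ near $\xi_0$, and supported in the unit ball in Case 2. For $R\ge1/\delta$, the gradient of $B^\pm$ is $O(\delta R^{-\rho}\<x/R\>^{-2})$. Hence
$$
\|(1-\chi(P))G^\pm\|_\B=\|[B^\pm,\chi(P)]\psi_0\|_\B\lesssim\delta R^{1/2-\rho}\|\<x/R\>^{-1}\psi_0\|_2\lesssim\delta a.
$$
Let $u^\pm:=\mathcal R\chi(P)G^\pm$. Since $[\mathcal M,\chi(P)]$ is a $C_{\rm c}^\infty$ function of $P$, \eqref{N0} and \eqref{G} give $\|(\mathcal M\mp m)u^\pm\|_{\B^*}\le C_\varphi a$. Since also $|\mathcal Mu|\lesssim|x|(|u|+|\nabla u|)$, we obtain
$$
m\|\<x/r\>^{-2}u^\pm\|_2\le Cr^{3/2}a+C_\varphi r^{1/2}a.
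$$
As $r/m=\delta$, it follows that $(\psi_1,f_r\psi_1)=o(1)ra^2$. The same argument applies to the advanced solution. The free wave $\e^{-itH_0}\phi_1(\infty)$ is the difference of the retarded and the advanced solutions, so $T_r^0(\phi_1(\infty))=o(1)ra^2$ as well.

(ii) \emph{The second order terms.} Conservation of the norm gives $2\re\<\varphi,\phi_2(t)\>=-\|\phi_1(t)\|^2$. Moreover $\|\phi_2(t)\|\lesssim a^2$ and $\|\phi_2(t)-\phi_2(0)\|\lesssim a^2|t|/R$. By (F2) and (F3),
$$
\Big\|r^{-1}\!\int\d t\,\e^{itH_0}f_r\varphi_t-F_f(v)\varphi\Big\|=o(1),\qquad\int\d t\,|t|\,\|f_r\varphi_t\|\le C_\varphi r^2.
$$
Put $F_0:=F_f(h'(\xi_0))>0$, so that $\|F_f(v)\varphi-F_0\varphi\|\lesssim\gamma$. Since $r/R\le\delta^2$, the second order term of $T_r(\varphi)$ is
$$
(\psi_1,f_r\psi_1)+2\re(\psi_0,f_r\psi_2)=-rF_0\|\phi_1(0)\|^2+\big(O(\gamma)+o(1)\big)ra^2.
$$
The same computation with $\phi_n(\infty)$ gives the same expression for the second order term of $T_r^0(S\varphi)$. Thus both time delays satisfy
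$$
\tau_r^{(2)}(U_R,U_R)\le\delta^2\big(-\tfrac12F_0\,a^{-2}\|\phi_1(0)\|^2+C\gamma+o(1)\big).
$$
There is $c_0>0$ such that $\int_{-\infty}^0\d\mu\,b(\mu h'(\xi))\ge c_0$ for $\xi$ near $\xi_0$. We show below that
\begin{equation}\label{lower}
\|\phi_1(0)\|\ge\big(\tfrac12c_0-o(1)\big)a.
\end{equation}
The lemma then follows by choosing $\gamma$, $\varphi$ and $\delta$, in this order.

(iii) \emph{Proof of \eqref{lower} in Case 1.} Recall that $\phi_1(0)=-i\int_{-\infty}^0\d t\,\e^{itH_0}U_R\varphi_t$. By (F2), only times $|t|\lesssim R$ matter. Let $\xi\in\supp\widehat\varphi$ and $\overline v:=\int_0^1\d\nu\,h'(\xi-\nu\zeta/m)$. A change of variables shows that the Fourier transform of $\e^{itH_0}U_R\varphi_t$ at $\xi$ equals
$$
(2\pi)^{-d}\iint\d y\,\d\zeta\,\e^{-iy\cdot\zeta}\,U_R(my+t\overline v)\,\widehat\varphi(\xi-\zeta/m).
$$
One has $|\partial^\alpha U_R|\lesssim R^{-\rho}(m/R)^{|\alpha|}$. So all derivatives of the amplitude are $O_\varphi(R^{-\rho})$, and each derivative in $y$ gains a factor $m^2/R=\delta^2$. Taylor's formula in $y$ and integrations by parts show that the integral is $U_R(th'(\xi))\widehat\varphi(\xi)+O_\varphi(\delta^2R^{-\rho})$. Since $h'(\xi)$ is parallel to $\xi$,
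$$
\big|\widehat{\phi_1(0)}(\xi)\big|\ge c_0a\,\big|\cos(m\arctan(\xi_2/\xi_1))\widehat\varphi(\xi)\big|-C_\varphi\delta^2a.
$$
The Riemann--Lebesgue lemma now gives \eqref{lower}.

(iv) \emph{Proof of \eqref{lower} in Case 2.} We test $\phi_1(0)$ against $z:=\e^{-imP_2}\varphi$. Both $z$ and $\varphi$ have momenta in the unit ball, so we may compute with $H_0=P_1+P_2^2$. One has $\|(\mathcal M-m)z\|=\|\mathcal M\varphi\|$ and
$$
2m\<z_t,G^-\>=\<z_t,(\mathcal M+m)G^-\>-\<(\mathcal M-m)z_t,G^-\>.
$$
By \eqref{N0} and \eqref{G}, the contribution of $G^-$ to $\<z,\phi_1(0)\>$ is thus $O_\varphi(a/m)$. For $G^+$, the Weyl relations give
$$
\e^{itH_0}\e^{i\Theta}\e^{-itH_0}=\e^{-imP_2}\,\e^{i\nu Q_1P_2}\,\e^{-i\nu Q_2/2}\,\e^{i\nu^2Q_1/4},\qquad\nu:=\frac m{Q_1+t}.
$$
Put $t=\mu R$ with $\mu<0$. The last three factors tend strongly to $1$ when $R\to\infty$ and then $\delta\to0$. By (F2), (F3) and dominated convergence,
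$$
a^{-1}|\<z,\phi_1(0)\>|=\tfrac12\int_{-\infty}^0\d\mu\,\<\varphi,b(\mu v)\varphi\>+o(1).
$$
This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\varphi,\delta,c$ as in Lemma \ref{born}. Let $V\in\mathcal V_\varepsilon$ have compact support, and put $U:=\frac\varepsilon2U_R$. For large $R$ we have $V\pm U\in\mathcal V_\varepsilon$, and $\|U\|_*\to0$ as $R\to\infty$. By \eqref{second}, if $\varepsilon$ is small enough, independently of $V$, then
\begin{equation}\label{gap}
\Delta_{\delta m}\le-c\varepsilon^2/4\quad\hbox{for all large }R.
\end{equation}
For each integer $n\ge1$, let $\mathcal W_n$ be the set of $V\in\mathcal V_\varepsilon$ such that
$$
|\tau_r[V]-\tau_n[V]|\le c\varepsilon^2/20\quad\hbox{for all }r\ge n.
$$
This set is closed. Suppose that it has an interior point. Then it has a compactly supported interior point $V$, and $V\pm U\in\mathcal W_n$ for large $R$. So $|\Delta_{\delta m}-\Delta_n|\le c\varepsilon^2/5$. But $\Delta_n\to0$ as $R\to\infty$, which contradicts \eqref{gap}.

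Thus each $\mathcal W_n$ is nowhere dense. If $\tau_r[V]$ has a finite limit, then $V\in\bigcup_n\mathcal W_n$. We conclude by Baire's theorem, applied to the two time delays together.
\end{proof}

\section*{Appendix}

We show that, for $f\in\S$, Corollary \ref{free} and Theorem \ref{main}(c) only require that $h\in C^2$ and $|h(\xi)|\to\infty$. It suffices to treat $T_r^+(\varphi)$ for $\varphi\in\D^0_{1/2}$.

Take $\chi\in C_{\rm c}^\infty$ with $\chi(P)\varphi=\varphi$, and $\mu_0>0$ with $\mu_0|h'|\ge4$ on $\supp\chi$. After changing $h$ away from $\supp\chi$, we may assume that it has compact support. For real $\gamma\in C_{\rm c}^\infty$,
\begin{multline*}
r\big[\e^{i\mu rH_0}\gamma(Q/r)\e^{-i\mu rH_0}-\gamma(\mu v)\big]=(2\pi)^{-d/2}\int\d k\,\widehat\gamma(k)\\
\times\Big\{r(\e^{ik\cdot Q/r}-1)\e^{i\mu k\cdot v}+\e^{ik\cdot Q/r}\,r\big(\e^{i\mu r[h(P+k/r)-h(P)]}-\e^{i\mu k\cdot v}\big)\Big\}.
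\end{multline*}
For $0\le\mu\le\mu_0$, the operator in braces is $O(\<k\>^2)$ from $\H_1$ to $\H$ and from $\H_{1/2}$ to $\H_{-1/2}$. By dominated convergence, the expectation of the left-hand side in $\varphi$ tends to
$$
\<Q\varphi,\gamma'(\mu v)\varphi\>-\tfrac{i\mu}2\<\varphi,\operatorname{tr}[h''(P)\gamma''(\mu v)]\varphi\>.
$$
This limit is real, so it equals $\re\<Q\varphi,\gamma'(\mu v)\varphi\>$.

Next take $\mu=\mu_0$, $r=t/\mu_0$, and $\gamma$ equal to $1$ on $\{|x|\le2\}$ and supported in $\{|x|<3\}$. The bound from $\H_1$ to $\H$ gives $\|\one_{|x|\le2t/\mu_0}\chi(P)u_t\|\lesssim t^{-1}\|u\|_{\H_1}$. Splitting $\varphi$ at $\<x\>=t$, we get
$$
\|\one_{|x|\le2t/\mu_0}\varphi_t\|\lesssim\|\min\{1,\<Q\>/t\}\varphi\|,
$$
which is square integrable in $t$. So, if $\gamma$ is supported in $\{|x|\le2\}$, the times $t\ge\mu_0r$ contribute $o(1)$, and
\begin{multline*}
\int_0^\infty\d t\,\<\varphi_t,\gamma(Q/r)\varphi_t\>-r\int_0^\infty\d\mu\,\<\varphi,\gamma(\mu v)\varphi\>\\
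\longrightarrow\int_0^\infty\d\mu\,\re\<Q\varphi,\gamma'(\mu v)\varphi\>.
\end{multline*}
The left-hand side is bounded by a $C^N$ norm of $\gamma$, uniformly in $r$. Finally, write $f=\sum_{j\ge0}\gamma_j(\cdot/2^j)$ with $\gamma_j$ supported in $\{|x|\le2\}$. The $C^N$ norms of the $\gamma_j$ are summable, and summing over $j$ gives the claim.

\end{document}
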